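\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{nonexample}[theorem]{Non-example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
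\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\len}{length}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{The Finite Length Property of Amenable Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an oligomorphic structure with an amenable automorphism group and without the strict order property has the finite length property over every field of characteristic zero.
This covers all oligomorphic structures with the extension property for partial automorphisms, whatever their vocabulary or algebraic closure.
We also find the exact length of every orbit-finitely spanned vector space over such a structure, and give a membership criterion for its equivariant subspaces.
As a consequence, the approximation theorem of Yang, Boja\'nczyk and Klin holds with infinite approximants, and with a bound on only those orbits that meet the set being approximated.
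Neither the assumption on the characteristic nor the one on orders can be dropped.

\medskip\noindent
\textbf{Keywords:} oligomorphic structure, amenable group, strict order property, orbit-finite set, equivariant subspace, finite length.
\end{abstract}

\section{Introduction}

The theory of orbit-finite sets studies objects that are finite up to symmetry.
The symmetries are the automorphisms of a countable structure $\A$ of \emph{atoms}, which is required to be \emph{oligomorphic}: each power $\A^d$ splits into finitely many orbits.
Linear algebra in this setting concerns the space $\Lin_\FF \A^d$ with basis $\A^d$ over a field $\FF$, and its \emph{equivariant} subspaces, those preserved by all automorphisms.
The \emph{length} of the space is the supremum of the lengths of chains of such subspaces.
If it is finite for all $d$, then $\A$ has the \emph{finite length property} over $\FF$.
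Bounds of this kind underlie the equivalence algorithm for weighted register automata~\cite{BFKM}.

\paragraph*{Finite length}
Chain conditions for these spaces were first considered by Camina and Evans~\cite{CE}.
The finite length property was established for the pure set~\cite{ER,SS,BFKM} and for the ordered rationals~\cite{BFKM}.
Yang, Boja\'nczyk and Klin then proved two general theorems.
\begin{itemize}
\item
Let $\A$ be homogeneous, and suppose that every finite set of atoms lies in a finite substructure $\B$ such that $\Aut(\B)$ has at most $r$ orbits on $\B^{2d}$.
Then $\Lin_\FF\A^d$ has length at most $r$ in characteristic zero~\cite[Thm.~5.4]{YBK}.
\item
Fra\"iss\'e limits of free amalgamation classes in finite, at most binary vocabularies have the finite length property over all fields, also after adding a generic order~\cite[Thm.~7.3]{YBK}.
\end{itemize}
They ask whether characteristic zero alone is enough.
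For Ramsey structures, Evans~\cite{Evans} has a test for membership in an equivariant subspace, which does not by itself bound the length.
In positive characteristic, finite length can fail for a vector space of atoms~\cite[Thm.~4.16]{BFKM}.
It can fail even in a finite vocabulary: the Separation Lemma of Carnevale, Feller, Karl and Pinsker~\cite{CFKP} yields an infinite ascending chain over the two-element field.

\paragraph*{Our contributions}
We strengthen the first of the two theorems above.
Call an oligomorphic structure \emph{tame} if its automorphism group is amenable and it does not have the strict order property.
Over fields of characteristic zero, we prove the following.
\begin{itemize}
\item
Every tame structure has the finite length property (Theorem~\ref{thm:main}).
No approximation by finite structures is assumed.
In place of an upper bound we obtain the exact length.
\item
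In the approximation theorem, the finite substructures may be replaced by tame ones, and only the orbits that meet the given finite set need to be counted (Theorem~\ref{thm:approx}).
\item
Amenability alone is not enough: the atomless Boolean algebra, with or without its canonical order, fails the finite length property over every field (Non-example~\ref{nonex:boolean}).
This elementary example also answers the question of~\cite{YBK} negatively.
\end{itemize}
The proof has an analytic half and an algebraic half.
The first equips a vector space with an invariant random norm.
It rests on Tsankov's classification of unitary representations~\cite{Tsankov}, and is inspired by the work of Jahel and Tsankov on invariant random orders~\cite{JT}.
The second is an induction in the style of representation stability, where the structure described in Theorem~\ref{thm:main} is known for the infinite symmetric group~\cite{SS} and for infinite general linear groups~\cite{Nagpal}.

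Sections~\ref{sec:structures}--\ref{sec:spaces} contain the background.
The results are stated in Section~\ref{sec:results}, and the two halves of the proof occupy Sections~\ref{sec:norms} and~\ref{sec:algebra}.

\section{Structures}\label{sec:structures}

Structures are countable, and may be finite.
We fix an oligomorphic structure $\A$ and give $G=\Aut(\A)$ the topology of pointwise convergence.
An element $x$ of a $G$-set is \emph{smooth} if its stabiliser $G_x$ is open, that is, if $x$ has a finite support.
A $G$-set is \emph{smooth} if all its elements are, and \emph{orbit-finite} if moreover it has finitely many orbits.

We use some standard facts without comment; see~\cite[Sec.~2]{Tsankov}.
Finite products of orbit-finite sets are orbit-finite, and an orbit-finite set stays so under any open subgroup.
There are countably many open subgroups, and each is again the automorphism group of an oligomorphic structure.
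Open normal subgroups have finite index.

\begin{definition}[Tame structure]\label{def:tame}
The structure $\A$, or its group $G$, is \emph{tame} if:
\begin{enumerate}
\item
$G$ is \emph{amenable}: every continuous affine action of $G$ on a non-empty compact convex subset of a locally convex space has a fixed point; and
\item
$\A$ lacks the \emph{strict order property}: if $\leq$ is an equivariant preorder on an orbit-finite set, and $x\leq y$ are in the same orbit, then $y\leq x$.
\end{enumerate}
\end{definition}

Condition (b) says that no definable preorder has infinite strict chains.
It holds whenever the theory of $\A$ is stable or simple.
Finite structures are tame.

\begin{lemma}\label{lem:open}
Open subgroups of tame groups are tame.
\end{lemma}
\begin{proof}
Amenability passes to open subgroups~\cite[Sec.~4]{GH}.
Let $V\subseteq U$ be open subgroups.
A $U$-equivariant preorder on $U/V$ extends to a $G$-equivariant one on $G/V$: translate it to all fibres of $G/V\to G/U$, and leave different fibres incomparable.
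So (b) passes to $U$ too.
\end{proof}

\begin{example}[Extension property]\label{ex:eppa}
A structure is \emph{homogeneous} if all isomorphisms between its finite substructures extend to automorphisms.
A homogeneous structure has the \emph{extension property for partial automorphisms} (EPPA) if every finite substructure $S$ lies in a finite substructure $\B$ such that all isomorphisms between substructures of $S$ extend to automorphisms of $\B$.
Nothing is required of the number of orbits in powers of $\B$.

An oligomorphic structure with EPPA is tame.
Indeed, $G$ then has an increasing chain of compact subgroups with dense union~\cite[Prop.~6.4]{KR}, so it is amenable.
If $x\leq gx$, we may choose $g$ in one of these subgroups.
Then $g^nx=x$ for some $n\geq1$, and $gx\leq g^2x\leq\dots\leq x$.

This applies to all smoothly approximated structures and to the Rado graph~\cite{Hrushovski}.
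It also applies to the limits of free amalgamation classes in finite relational vocabularies of any arity~\cite{HO,SiSo}.
\end{example}

\begin{example}[Bilinear atoms]\label{ex:bilinear}
Fix a finite field $\kk$, and let $\A$ be the Fra\"iss\'e limit of the three-sorted structures given by a bilinear map $U\times V\to W$ between finite $\kk$-vector spaces.
It is oligomorphic, since $n$ elements generate a substructure of bounded size.
Here the algebraic closure of a set can have quadratic dimension.
We check in Appendix~\ref{app:bilinear} that $\A$ has EPPA, so it is tame.
\end{example}

\section{Orbit-finite sets and closed sets}\label{sec:sets}

Over a general structure, an element of an orbit-finite set need not have a least support.
The substitute is its algebraic closure.
An \emph{imaginary} is an element of the disjoint union of the sets $G/U$, for $U$ an open subgroup.

\begin{definition}[Closed set]
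For a smooth element $a$ of any $G$-set, $\acl(a)$ is the set of imaginaries with a finite $G_a$-orbit.
Sets of this form are called \emph{closed}.
The least one, $\acl(\emptyset)$, consists of the imaginaries with a finite $G$-orbit.
We call $a$ and $b$ \emph{disjoint} if $\acl(a)\cap\acl(b)=\acl(\emptyset)$.
\end{definition}

A closed set meets each orbit of imaginaries in a finite set.
The inclusion $\acl(b)\subseteq\acl(a)$ holds exactly when $b$ has a finite $G_a$-orbit.
Closed sets themselves form a smooth $G$-set, so $G_C$ denotes the setwise stabiliser of $C$.
If $C=\acl(a)$ for an imaginary $a$, then $G_C\cdot a\subseteq C\cap G\cdot a$ is finite, so $G_a$ has finite index in $G_C$.
Hence $\acl(C)=C$.

\begin{lemma}\label{lem:neumann}\leavevmode
\begin{enumerate}
\item
For all smooth $a,b,c$ there is $g\in G_c$ with $\acl(ga)\cap\acl(b)\subseteq\acl(c)$.
\item
A closed set has finitely many closed subsets, and the intersection of two closed sets is closed.
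\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $E_n$ be the union of the first $n$ orbits of imaginaries.
By Neumann's lemma~\cite[Lem.~4.2.1]{Hodges}, a group acting without finite orbits can move any finite set off any other.
Applying it to $G_c$ acting outside $\acl(c)$, we get $g_n\in G_c$ with
\[
\acl(g_na)\cap\acl(b)\cap E_n\subseteq\acl(c).
\]
This condition depends only on the orbit of $g_na$ under $G_b\cap G_c$.
There are finitely many such orbits, so one of them works for infinitely many $n$, and hence for all.

(b) Let $D\subseteq\acl(a)$ be closed.
By (a) with $b=a$ and $c=D$, we have $D=\acl(ga)\cap\acl(a)$ for some $g$.
So these sets $D$ fall into finitely many $G_a$-orbits, each of which is finite.
Finally, given closed $C$ and $C'$, take a maximal closed $D\subseteq C\cap C'$.
For $z\in C\cap C'$ the closure of the pair $(D,z)$ lies in $C\cap C'$, so $z\in D$.
\end{proof}

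The \emph{height} of a closed set is the number of its closed subsets.
It is at least $1$, and it increases strictly with the set.

\section{Orbit-finitely spanned vector spaces}\label{sec:spaces}

From now on $\FF$ has characteristic zero unless we say otherwise, and we write $\Lin$ for $\Lin_\FF$.
A \emph{module} is an $\FF$-vector space with a linear action of $G$ under which all vectors are smooth.
Submodules are equivariant subspaces, and $\Hom$ denotes equivariant linear maps.
A module is finitely generated exactly when it is \emph{orbit-finitely spanned}.
A finite-dimensional module has an open kernel.
It is therefore a representation of a finite group, and semisimple by Maschke's Theorem.

We shall probe a finitely generated module $M$ at each closed set $C$.
Consider the $G_C$-module
\[
M_C \;=\; M\,/\,\operatorname{span}\{m\in M\mid C\not\subseteq\acl(m)\}.
\]
For an orbit-finite set $X$, put $X_C=\{x\in X\mid C\subseteq\acl(x)\}$.

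\begin{lemma}\label{lem:local}
If an orbit-finite set $X\subseteq M$ spans $M$, then $X\setminus X_C$ spans the kernel of $M\to M_C$.
In particular, $M_C\neq0$ for only finitely many orbits of closed sets.
\end{lemma}
\begin{proof}
Suppose that $C\not\subseteq\acl(m)$, and write $m=\sum_i c_ix_i$.
By Lemma~\ref{lem:neumann}(a), after applying an element of $G_m$ we have $\acl(x_i)\cap C\subseteq\acl(m)$ for all $i$.
Then no $x_i$ is in $X_C$.
The last assertion follows by Lemma~\ref{lem:neumann}(b).
\end{proof}

The orbits on $X_C$ of an open normal subgroup $N\subseteq G_C$ form a finite, $G_C$-equivariant partition.
There are finitely many such partitions, so all sufficiently small $N$ give the same one.
We call it $X(C)$.
Any map of $G_C$-modules from $\Lin X_C$ to a finite-dimensional module factors through $\Lin X(C)$.
This bounds the dimensions of finite-dimensional quotients of $M_C$, and justifies the following.

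\begin{definition}[Local part]
The \emph{local part} $M(C)$ is the largest finite-dimensional quotient of the $G_C$-module $M_C$.
\end{definition}

This is functorial in $M$, and $(\Lin X)(C)=\Lin X(C)$.
In the other direction, a finite-dimensional $G_C$-module $\sigma$ gives the induced module
\[
\Ind_C\sigma\;=\;\FF G\otimes_{\FF G_C}\sigma\;=\;\bigoplus_{D\in G\cdot C}\sigma_D,
\qquad\text{where }\sigma_{gC}=g\otimes\sigma.
\]

\begin{lemma}\label{lem:ind}\leavevmode
\begin{enumerate}
\item
$\Hom(M,\Ind_C\sigma)=\Hom_{G_C}(M(C),\sigma)$, naturally in finitely generated $M$.
\item
$(\Ind_C\sigma)(C)=\sigma$, and $(\Ind_C\sigma)(D)=0$ unless $D\subseteq gC$ for some $g\in G$.
\item
$\Ind_C\sigma$ is a direct summand of $\Lin Y$ for some orbit-finite $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If the image of $m$ has a non-zero component in $\sigma_C$, then $C$ has a finite $G_m$-orbit, so $C\subseteq\acl(m)$.
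This component therefore factors through $M_C$, and so through $M(C)$.
Conversely, $f:M(C)\to\sigma$ gives the map $m\mapsto\sum_{gG_C}g\otimes f(g^{-1}m)$.
The sum is finite, since a non-zero term requires $gC\subseteq\acl(m)$.
The two constructions are mutually inverse.

(b) A vector $m\in\sigma_{gC}$ has $\acl(m)\subseteq gC$, so it vanishes in the local part at $D$ unless $D\subseteq gC$.
For $D=C$ this leaves only $\sigma_C$, which survives by (a).

(c) The module $\sigma$ is a summand of a power of the regular representation of a finite group $G_C/N$, and the latter induces to $\Lin(G/N)$.
\end{proof}

\section{Finite length from amenability}\label{sec:results}

\begin{theorem}\label{thm:main}
A tame structure has the finite length property over every field of characteristic zero.
More precisely, let $M$ be an orbit-finitely spanned vector space.
\begin{enumerate}
\item
With $C$ ranging over representatives of the orbits of closed sets,
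\[
\len M\;=\;\sum_C \len M(C)\;<\;\infty .
\]
For $M=\Lin X$, this is at most the number of orbits in $X^2$.
\item
$M$ embeds equivariantly in $\Lin Y$ for some orbit-finite $Y$.
\item
If $W\subseteq M$ is an equivariant subspace and $Y$ is orbit-finite, then every equivariant linear map $W\to\Lin Y$ extends equivariantly to $M$.
\item
A vector lies in such a subspace $W$ if and only if, for every closed $C$, its image in $M(C)$ lies in the image of $W$.
\end{enumerate}
\end{theorem}

Each term of the sum in (a) is the length of a representation of a finite group.
We give some consequences and examples before the proof.
The first follows from Example~\ref{ex:eppa} and Lemma~\ref{lem:open}.

\begin{corollary}
Every oligomorphic structure with EPPA has the finite length property in characteristic zero, and keeps it when finitely many constants are named.
\end{corollary}

Since finite structures are tame, the next result contains~\cite[Thm.~5.4]{YBK}.
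The step of restricting a chain to a substructure comes from there.

\begin{theorem}\label{thm:approx}
Let $\A$ be a homogeneous relational structure, and let $d,r\geq1$.
Suppose that every finite $S\subseteq\A$ lies in a tame substructure $\B$, finite or not, such that $S^{2d}$ meets at most $r$ orbits of $\Aut(\B)$.
Then $\Lin\A^d$ has length at most $r$ over every field of characteristic zero.
\end{theorem}
\begin{proof}
A chain of length $n$ gives vectors $v_1,\dots,v_n$ such that $v_i$ is outside the equivariant span $V_{i-1}$ of $v_1,\dots,v_{i-1}$.
This condition is unaffected by field extensions, and the field generated by the coefficients embeds in $\CC$.
So we may take $\FF=\CC$.

Choose $S$ with all $v_i\in\Lin S^d$, and then $\B$.
By homogeneity, $V_{i-1}\cap\Lin\B^d$ is preserved by $\Aut(\B)$.
By Theorem~\ref{thm:main}(b), it is the kernel of an $\Aut(\B)$-equivariant map from $\Lin\B^d$ to some $\Lin Y$.
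Pull back the standard inner product of $\Lin Y$ to a Hermitian form $q_i$.
Then $q_i(v_j,v_j)=0$ for $j<i$, while $q_i(v_i,v_i)>0$.
So the $q_i$ restrict to $n$ linearly independent functions on $S^d\times S^d$.
These are constant on orbits of $\Aut(\B)$, whence $n\leq r$.
\end{proof}

\begin{example}[Exact lengths]
Write $\ell(H)$ for the length of the regular representation of a finite group $H$ over $\FF$.
The Rado graph and the countably infinite vector space over a finite field $\kk$ have weak elimination of imaginaries; see~\cite[Sec.~5]{Tsankov}.
Their closed sets thus correspond to finite subgraphs and to finite subspaces $C$, respectively.
For $X=\A^d$, the set $X(C)$ consists of the types over $C$ of those tuples that contain, respectively span, all of $C$.
The group $\Aut(C)$ acts freely on these types.
So the length of $\Lin\A^d$ is
\[
\sum_{a}\ \sum_{C\subseteq\{a_1,\dots,a_d\}}\ell(\Aut(C))
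\qquad\text{and}\qquad
\sum_{R\subseteq R'\subseteq\kk^d}\ell(\GL(R'/R)),
\]
respectively.
Here $a$ ranges over orbit representatives in $\A^d$, and $R,R'$ over subspaces.
For the Rado graph and $d=2$ the length is $2+5+5=12$, whereas approximation by symplectic graphs as in~\cite{YBK} gives the bound $270$.
\end{example}

The vector space over the two-element field is tame, and fails the finite length property over that field~\cite[Thm.~4.16]{BFKM}.
So the characteristic matters in Theorem~\ref{thm:main}.
The strict order property matters as well.

\begin{nonexample}[Boolean atoms]\label{nonex:boolean}
Let $\A$ be the algebra of clopen subsets of the Cantor space $T$, and let $\FF$ be any field.
Let $K_n\subseteq\Lin\A$ be the kernel of the linear map that sends $a\in\A$ to the indicator function of $a^n\subseteq T^n$.
It is equivariant, and identifying two coordinates shows that $K_{n+1}\subseteq K_n$.
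For non-empty, pairwise non-intersecting $a_0,\dots,a_n$, consider the formal combination
\[
v=\sum_{I\subseteq\{0,\dots,n\}}(-1)^{|I|}\Bigl[\,\bigcup_{i\in I}a_i\Bigr].
\]
Any $n$ points of $T$ miss some $a_i$, and then the terms that differ only at $i$ cancel.
So $v\in K_n$.
At a point of $a_0\times\dots\times a_n$ a single term contributes, so $v\notin K_{n+1}$.
Hence $\Lin\A$ has infinite length.
The chain remains equivariant when $\A$ is expanded by its canonical order.
That expansion is oligomorphic and has an amenable, even extremely amenable, automorphism group~\cite[Sec.~6]{KPT}.
\end{nonexample}

\section{Random norms: finding one local part}\label{sec:norms}

In this section and the next, $G$ is tame.
The analytic half of the proof is the following statement.

\begin{proposition}\label{prop:nonzero}
Every non-zero finitely generated module $M$ has $M(C)\neq0$ for some closed $C$.
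\end{proposition}

\subsection{Reduction to disjoint relations}

We will derive the proposition from a special case.

\begin{lemma}\label{lem:key}
Let $M\neq0$ be spanned by an orbit-finite set $X\subseteq M\setminus\{0\}$.
Suppose that every $x\in X$ is a linear combination of elements of $X$ that are each disjoint from $x$.
Then some non-zero linear functional on $M$ is invariant under an open normal subgroup of $G$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:nonzero} from Lemma~\ref{lem:key}]
Let $X\subseteq M$ be an orbit-finite spanning set.
Since $M_{\acl(\emptyset)}=M$, we can choose $C$ of maximal height with $M_C\neq0$.
Fix $x_0\in X_C$.
We claim that every $x\in X_C$ is, in $M_C$, a combination of elements $x'\in X_C$ with $\acl(x')\cap\acl(x_0)=C$.

Induct on the height of $D=\acl(x)\cap\acl(x_0)$.
If $D=C$, there is nothing to prove.
Otherwise $M_D=0$, so Lemma~\ref{lem:local} gives $x=\sum_ic_ix_i$ with $D\not\subseteq\acl(x_i)$.
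By Lemma~\ref{lem:neumann}(a), after applying an automorphism that fixes the pair $(x,D)$, we also have $\acl(x_i)\cap\acl(x_0)\subseteq\acl(x)$.
Then $\acl(x_i)\cap\acl(x_0)\subsetneq D$.
The $x_i$ outside $X_C$ vanish in $M_C$, and the inductive hypothesis applies to the others.
This proves the claim.

If $\acl(x')\cap\acl(x_0)=C$, then $x'$ and $x_0$ are disjoint for the group $G_C$, and so are their images in $M_C$.
By the claim with $x=x_0$, Lemma~\ref{lem:key} applies to the tame group $G_C$ and the non-zero images of $X_C$ in $M_C$.
The resulting functional has a finite $G_C$-orbit.
So $M_C$ has a non-zero finite-dimensional quotient.
\end{proof}

To prove Lemma~\ref{lem:key} we put a random norm on $M$.
The relations for the elements of $X$ show that a large norm cannot be a rare event.
The lack of the strict order property shows that, if $X$ were unbounded, then large norms would be rare.
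We start with the second point.

\subsection{Random orders}

A \emph{mean} on a set $X$ is a positive linear functional $f\mapsto\int f\,d\mu$ on the bounded functions on $X$, with $\int1\,d\mu=1$.
For orbit-finite $X$, we call it \emph{invariant} if its restriction to smooth functions is $G$-invariant.
These restrictions form a compact convex set on which $G$ acts continuously.
By amenability, every non-empty orbit-finite set has an invariant mean.
Averaging over the orbits, we can give each orbit positive mass.

\begin{lemma}\label{lem:fubini}
Let $X,Z$ be orbit-finite, and let $\preceq$ be a random total preorder on $X\uplus Z$ whose law is $G$-invariant.
Put $\Phi(x,z)=\Prob(z\prec x)$.
Then, for all means $\mu$ on $X$ and $\nu$ on $Z$,
\[
\iint\Phi(x,z)\,d\nu(z)\,d\mu(x)=\iint\Phi(x,z)\,d\mu(x)\,d\nu(z).
\]
\end{lemma}

The proof is in Appendix~\ref{app:fubini}.
It is the only step that needs Definition~\ref{def:tame}(b).

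Now let $G$ act continuously on a compact metrisable space $\Omega$, preserving a probability measure $\Prob$.
Then $L^2(\Omega)$ is a continuous unitary representation, so its smooth vectors are dense.
Assume that $\Prob$ is \emph{ergodic}, meaning that all invariant vectors of $L^2(\Omega)$ are constant.
The next lemma assigns quantiles to the elements of a random order.

\begin{lemma}\label{lem:quantiles}
Let $Y$ be a countable smooth set, with a total preorder $\preceq$ that depends measurably and equivariantly on a point of $\Omega$.
Let $X\subseteq Y$ be non-empty and orbit-finite.
Then there are random variables $0\leq\alpha(y)\leq\beta(y)\leq1$, depending equivariantly on $y\in Y$, such that:
\begin{enumerate}
\item almost surely, $y\preceq y'$ implies $\alpha(y)\leq\alpha(y')$, and $y\prec y'$ implies $\beta(y)\leq\alpha(y')$;
\item $\alpha(x)<1$ almost surely, for every $x\in X$;
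\item for every $t<1$ there is $x\in X$ with $\Prob(\beta(x)>t)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an invariant mean $\mu$ on $X$ that is positive on each orbit.
Given random variables $f_x$ with values in $[0,1]$, define $\int f_x\,d\mu(x)\in L^2(\Omega)$ by
\[
\Bigl\langle\int f_x\,d\mu(x),\ \xi\Bigr\rangle=\int\langle f_x,\xi\rangle\,d\mu(x)
\qquad(\xi\in L^2(\Omega)).
\]
This operation is linear and monotone, and commutes with multiplication by a bounded random variable.
Put
\[
\alpha(y)=\int\one[x\prec y]\,d\mu(x),\qquad
\beta(y)=\int\one[x\preceq y]\,d\mu(x).
\]
Testing against smooth $\xi$ shows that $\alpha$ and $\beta$ are equivariant.
Transitivity of $\preceq$ gives (a), and shows that $\beta$ is monotone too.

Let $Z=X^n$, and compare tuples by their greatest entries.
Let $\nu$ be the $n$-fold iterate of $\mu$.
Then $\Phi(x,z)=\Exp\prod_j\one[z_j\prec x]$, and Lemma~\ref{lem:fubini} reads
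\begin{equation}\label{eq:fubini}
\int\Exp\bigl[\alpha(x)^n\bigr]\,d\mu(x)\;=\;\int\Exp\bigl[1-\max_j\beta(z_j)\bigr]\,d\nu(z).
\end{equation}
On the left we integrated out the $z_j$ one at a time.
On the right we split $\Omega$ according to which $z_j$ is greatest.

If (c) fails for $t$, then \eqref{eq:fubini} gives $t^n\geq1-t$ for all $n$, which is absurd.
For (b), the random variable $\int\one[\alpha(x)=1]\,d\mu(x)$ is invariant, hence a constant $p$.
The left side of~\eqref{eq:fubini} is at least $p$.
The right side is at most $(1-p)^n$, because
\[
1-\max_j\beta(z_j)\leq\prod_j\one[\alpha(z_j)<1].
\]
So $p=0$.
As every orbit has positive mass, (b) follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

We use the following consequence of Tsankov's classification~\cite{Tsankov}, valid for all oligomorphic structures.

\begin{fact}[{\cite[Prop.~3.2]{JT}}]\label{fact:tsankov}
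In a continuous unitary representation of $G$, let $\xi$ be fixed by $G_a$ and $\eta$ by $G_b$, where $a$ and $b$ are disjoint.
If $\xi$ is orthogonal to every vector fixed by an open subgroup of finite index, then $\xi$ is orthogonal to $\eta$.
\end{fact}

\paragraph*{Choice of the group}
Replace $G$ by an open normal subgroup with the largest possible number of orbits on $X$.
This preserves tameness and disjointness.
We now have $G=G_xN$ for every $x\in X$ and every open normal subgroup $N$, and we will find a $G$-invariant functional.

In a continuous unitary representation, write $\xi^G$ for the projection of $\xi$ onto the invariant vectors.
If $\xi$ is fixed by $G_x$, then its projection onto the $N$-fixed vectors is fixed by $G_xN=G$, so it equals $\xi^G$.
Thus Fact~\ref{fact:tsankov} applies to $\xi-\xi^G$.
For disjoint $x,x'\in X$ we obtain
\begin{equation}\label{eq:indep}
\langle\xi,\eta\rangle=\langle\xi^G,\eta^G\rangle
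\qquad\text{if $\xi$ is fixed by $G_x$ and $\eta$ by $G_{x'}$.}
\end{equation}

\paragraph*{Choice of the field}
The kernel of $\Lin X\to M$ has countable dimension, so it is defined over a countable subfield.
Neither the hypothesis nor the conclusion of the lemma is affected by field extensions.
We may therefore assume that $\FF$ is a countable subfield of $\CC$ that contains $\sqrt{-1}$ and is closed under conjugation.
Then $Y=M\setminus\{0\}$ is countable.

\paragraph*{A random norm}
Each Hermitian norm on $\CC\otimes_\FF M$ has a ratio function $(m,n)\mapsto\|m\|/\|n\|$ on $Y\times Y$.
Let $\Omega$ be the closure of the set of these functions in $[0,\infty]^{Y\times Y}$.
It is compact and metrisable, and $G$ acts on it continuously.
By amenability it has invariant probability measures.
Let $\Prob$ be an extreme one, which is therefore ergodic.

Every $r\in\Omega$ is absolutely homogeneous and subadditive in its first argument.
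It defines a total preorder on $Y$, in which $m\preceq n$ means $r(m,n)\leq1$.
Take $\alpha$ and $\beta$ from Lemma~\ref{lem:quantiles}.

\begin{claim}\label{claim:bounded}
With positive probability, $\sup_{x\in X}r(x,x_*)<\infty$ for some $x_*\in X$.
\end{claim}
\begin{proof}
As $X$ is orbit-finite, there are positive integers $k,L$ such that every $x\in X$ can be written as
\begin{equation}\label{eq:relation}
x=\sum_ic_ix_i,
\end{equation}
with at most $k$ terms, with $\sum_i|c_i|\leq L$, and with each $x_i\in X$ disjoint from $x$.
By Lemma~\ref{lem:quantiles}(b) and orbit-finiteness, there is $t<1$ with $\Prob(\alpha(x)>t)<1/k$ for all $x\in X$.

Consider the event $E=\{\alpha(x/L)>t\}$.
The greatest $x_i$ in~\eqref{eq:relation} satisfies $x/L\preceq x_i$.
So, up to a null set, $E$ is covered by the events $E_i=\{\alpha(x_i)>t\}$.
The indicators of $E$ and $E_i$ are fixed by $G_x$ and $G_{x_i}$, respectively.
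By~\eqref{eq:indep} and ergodicity, $E$ is independent of each $E_i$.
Hence
\[
\Prob(E)\;\leq\;\Prob(E)\sum_i\Prob(E_i),
\]
and the last sum is less than $1$.
So $\Prob(E)=0$.
We have shown that, almost surely, $\alpha(x/L)\leq t$ for all $x\in X$.

By Lemma~\ref{lem:quantiles}(c), some $x_*\in X$ has $\beta(x_*)>t$ with positive probability.
On this event, Lemma~\ref{lem:quantiles}(a) excludes $x_*\prec x/L$.
So $r(x,x_*)\leq L$ for all $x\in X$.
\end{proof}

\paragraph*{An invariant seminorm}
Let $\Omega_1$ be the invariant Borel set of those $r$ that satisfy the condition of the claim.
For $r\in\Omega_1$, put $\|0\|_r=0$ and
\[
\|m\|_r=\frac{r(m,x_*)}{\sup_{x\in X}r(x,x_*)}.
\]
Two admissible choices of $x_*$ have a finite non-zero ratio, so they give the same value.
The value is finite because $X$ spans $M$.
Being a pointwise limit of Hermitian norms, $\|\cdot\|_r$ is a Hermitian seminorm, and its supremum on $X$ is $1$.
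Therefore
\[
\|m\|^2=\int_{\Omega_1}\|m\|_r^2\,d\Prob(r)
\]
defines a finite, $G$-invariant Hermitian seminorm on $M$.
It is non-zero, since $X$ is countable and $\Prob(\Omega_1)>0$.

Its separated completion $H$ is a continuous unitary representation.
Let $\xi_x\in H$ be the image of $x\in X$.
By~\eqref{eq:relation} and~\eqref{eq:indep},
\[
\|\xi_x\|^2=\Bigl\langle\xi_x,\sum_ic_i\xi_{x_i}\Bigr\rangle
=\Bigl\langle\xi_x^G,\sum_ic_i\xi_{x_i}^G\Bigr\rangle=\|\xi_x^G\|^2 .
\]
So every $\xi_x$ is invariant.
The image of $M$ in $H$ is thus a non-zero quotient on which $G$ acts trivially.
Any non-zero $\FF$-linear functional on it proves Lemma~\ref{lem:key}.\qed

\section{All the local parts: proof of Theorem~\ref{thm:main}}\label{sec:algebra}

It remains to show that taking local parts is exact.
Modules form an abelian category with enough injectives, and $\Ext$ is computed in this category.

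\subsection{Averaging over fibres}

Let $Y\to X$ be an equivariant surjection of orbit-finite sets.
Write $Y_n$ for the set of $(n+1)$-tuples in $Y$ that lie in a single fibre, and put $Y_{-1}=X$.
The alternating sums of the face maps give an exact complex
\[
\cdots\to\Lin Y_1\to\Lin Y_0\to\Lin Y_{-1}\to0.
\]
Call a module $J$ \emph{good} if, for every such surjection, the complex stays exact under $\Hom(-,J)$.
Injective modules are good.
Goodness passes to summands and, as each $Y_n$ is orbit-finite, to arbitrary direct sums.

\begin{lemma}\label{lem:good}
$\Lin Z$ is good for every orbit-finite $Z$.
Hence so is every $\Ind_C\sigma$.
\end{lemma}
\begin{proof}
The space $\Hom(\Lin Y_n,\Lin Z)$ has a basis indexed by those orbits in $Y_n\times Z$ that have finite fibres over $Y_n$.
So the complex is defined over the rationals, and we may assume that $\FF=\mathbb R$.

For each orbit representative $x\in X$, choose a $G_x$-invariant mean $\mu_x$ on the fibre over $x$, and transport it to the other fibres.
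For an equivariant $c:Y_n\to\Lin Z$ and $y_1,\dots,y_n$ over $x$, put
\[
(hc)(y_1,\dots,y_n)(z)=\int c(y,y_1,\dots,y_n)(z)\,d\mu_x(y).
\]
For $n=0$, the argument of $hc$ is $x$.
The integrands are smooth, so $hc$ is equivariant.

The values of $c$ have bounded $\ell^1$-norm, so those of $hc$ are summable functions on $Z$.
Each of them is fixed by an open subgroup, and must vanish on the infinite orbits of that subgroup.
As there are only finitely many orbits, it lies in $\Lin Z$.
Finally $dh+hd=\mathrm{id}$, so the complex is exact.
The last assertion follows from Lemma~\ref{lem:ind}(c).
\end{proof}

Call a module $M$ \emph{acyclic} if $\Ext^i(M,J)=0$ for all good $J$ and all $i>0$.
The next two lemmas are versions of Cartan's criterion from sheaf cohomology and of the Bass--Papp argument from ring theory.

\begin{lemma}\label{lem:cartan}
$\Lin X$ is acyclic for every orbit-finite $X$.
Hence so is every $\Ind_C\sigma$.
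\end{lemma}
\begin{proof}
Embed a good module $J$ in an injective $E$, and let $f:X\to E/J$ be equivariant.
Choose an orbit-finite set $Y$ of pairs $(x,v)$, with $v\in E$ lifting $f(x)$, that projects onto $X$.
Let $e:Y\to E$ be the second projection.
Then $de$ is a cocycle with values in $J$, so $de=dj$ for some equivariant $j:Y\to J$.
The map $e-j$ is constant on fibres, and gives an equivariant lift $X\to E$ of $f$.

Thus $\Ext^1(\Lin X,J)=0$ for all $X$.
It follows that, for any surjection, the complexes for $J$, $E$ and $E/J$ form a short exact sequence.
So $E/J$ is good.
Since $\Ext^{i+1}(\Lin X,J)=\Ext^i(\Lin X,E/J)$ for $i>0$, we conclude by induction on $i$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $W$ be a submodule of a finitely generated module $M$, with $M/W$ acyclic.
Then every map from $W$ to a good module extends to $M$, and $W$ is finitely generated.
\end{lemma}
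\begin{proof}
The first assertion follows from the vanishing of $\Ext^1$.
Since $W$ has countable dimension, it is the union of an increasing chain of finitely generated submodules $W_n$.
Embed each $W/W_n$ in an injective $E_n$.
This gives a map from $W$ to the good module $\bigoplus_nE_n$, which extends to $M$.
The image of $M$ lies in finitely many summands, so $W=W_n$ for large $n$.
\end{proof}

\subsection{Induction on the degree}

\begin{claim}\label{claim:acyclic}
Every finitely generated module $M$ is acyclic.
\end{claim}
\begin{proof}
Let the \emph{degree} of $M$ be the greatest height of a closed $C$ with $M(C)\neq0$, or $0$ if there is no such $C$.
We induct on the degree $h$.
If $h=0$, then $M=0$ by Proposition~\ref{prop:nonzero}.
Otherwise, Lemma~\ref{lem:ind}(a) turns the identity maps of the local parts into a map
\[
\varphi:M\to P=\bigoplus_C\Ind_CM(C),
\]
where $C$ ranges over orbit representatives of height $h$.
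Only finitely many summands are non-zero.
So $P$ is finitely generated, and it is acyclic by Lemma~\ref{lem:cartan}.

By Lemma~\ref{lem:ind}(b), $\varphi$ induces an isomorphism $M(D)\to P(D)$ for every $D$ of height at least $h$.
Hence
\begin{equation}\label{eq:top}
\Hom(P,J)\to\Hom(M,J)\text{ is bijective for }J=\Ind_D\sigma\text{ with $D$ of height $\geq h$.}
\end{equation}
By injectivity in~\eqref{eq:top}, the cokernel of $\varphi$ has no non-zero map to such a $J$.
By Lemma~\ref{lem:ind}(a) it has degree less than $h$, so it is acyclic.
The long exact sequence of $\Ext$ now shows that the image of $\varphi$ is acyclic.

By Lemma~\ref{lem:extend}, the kernel $K$ of $\varphi$ is finitely generated, and any map from $K$ to a module $J$ as in~\eqref{eq:top} extends to $M$.
By surjectivity in~\eqref{eq:top}, the extension factors through $\varphi$, so it vanishes on $K$.
Thus $K$ has degree less than $h$, and is acyclic.
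Being an extension of two acyclic modules, $M$ is acyclic.
\end{proof}

\subsection{Counting}

We can now finish the proof of Theorem~\ref{thm:main}.
By Claim~\ref{claim:acyclic} and Lemmas~\ref{lem:good} and~\ref{lem:extend}, submodules of finitely generated modules are finitely generated, and part~(c) holds.
Likewise, $\Hom(-,\Ind_C\sigma)$ is exact on finitely generated modules.
By Lemma~\ref{lem:ind}(a) and semisimplicity, each functor $M\mapsto M(C)$ is exact.

\paragraph*{Parts (b) and (d)}
Let $K$ be the kernel of the natural map $M\to\bigoplus_C\Ind_CM(C)$, where $C$ now ranges over all orbit representatives.
Each map $K(C)\to M(C)$ is zero, and it is injective by exactness.
So $K=0$ by Proposition~\ref{prop:nonzero}.
With Lemma~\ref{lem:ind}(c), this gives (b).
The same injectivity for $M/W$ gives (d).

\paragraph*{Part (a)}
The number $\lambda(M)=\sum_C\len M(C)$ is finite, additive in short exact sequences, and positive for $M\neq0$.
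So $M$ has length at most $\lambda(M)$.
For equality, we check that $\lambda(L)=1$ when $L$ is simple.
Choose $C$ of least height with $L(C)\neq0$, and a simple quotient $\sigma$ of $L(C)$.
Then $L$ embeds in $\Ind_C\sigma$.
By exactness and Lemma~\ref{lem:ind}(b), we have $L(C)=\sigma$, and $L(D)\neq0$ only if $D\subseteq gC$ for some $g$.
By the choice of $C$, this forces $D=gC$.
So $\lambda(L)=1$.

Finally, let $M=\Lin X$.
The semisimple module $\Lin X(C)$ has length at most the dimension of its endomorphism algebra, which is the number of $G_C$-orbits in $X(C)^2$.
The elements of $X(C)$ are the orbits on $X_C$ of an open subgroup $N$ of finite index in $G_C$.
By Lemma~\ref{lem:neumann}(a) with $G_c=N$, every pair of them contains a pair $(x,x')$ with $\acl(x)\cap\acl(x')=C$.
The $G$-orbit of $(x,x')$ determines both the representative $C$ and the $G_C$-orbit in $X(C)^2$.
So $\lambda(\Lin X)$ is at most the number of orbits in $X^2$.\qed

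\section{Conclusion}

In characteristic zero, Theorems~\ref{thm:main} and~\ref{thm:approx} derive finite length from amenability and the absence of the strict order property, in place of finite approximants with few orbits.
They do not subsume the second theorem of~\cite{YBK}, which allows an order and an arbitrary field.
Nor have we determined how far amenability can be weakened.
The argument leaves two further questions.
\begin{itemize}
\item
Let $X$ be orbit-finite over a tame structure.
Does $\Lin_\FF X$ have finite length in all but finitely many characteristics?
\item
Which amenable structures with the strict order property satisfy Proposition~\ref{prop:nonzero}?
Section~\ref{sec:algebra} uses only amenability and that proposition, so all of Theorem~\ref{thm:main} holds for them.
\end{itemize}

\appendix

\section{Proof of Lemma~\ref{lem:fubini}}\label{app:fubini}

We combine two known ideas.
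An unstable formula yields the independence property or the strict order property (Shelah~\cite[Thm.~II.4.7]{Shelah}), and averaging cannot create the independence property (Ben Yaacov~\cite{BY}).
Both steps are short in our setting, so we give them in full.

\begin{claim}
For all sequences $(x_i)$ and $(z_j)$, we have $\lim_i\lim_j\Phi(x_i,z_j)=\lim_j\lim_i\Phi(x_i,z_j)$ whenever both sides exist.
\end{claim}
\begin{proof}
The function $\Phi$ is $G$-invariant, so it takes finitely many values.
If the claim fails, then after passing to subsequences there are $a\neq b$ with $\Phi(x_i,z_j)=a$ for $i<j$, and $\Phi(x_i,z_j)=b$ for $i>j$.
Let $\delta>0$ be the least gap between values of $\Phi$.
Put $c=\max(a,b)$ and $R_z=\{x\mid\Phi(x,z)\geq c\}$.

Fix $N\geq2$.
By Ramsey's theorem, we may assume that all $N$-tuples of $z_j$'s with increasing indices lie in one orbit.
The same then holds for $(N-1)$-tuples.
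The \emph{pattern} of $x$ on a tuple $u$ is the binary word that records which of the sets $R_{u_1},R_{u_2},\dots$ contain $x$.
Call a word of length $N$ \emph{realised} if it is the pattern of some $x\in X$ on an increasing $N$-tuple.
The choice of the tuple does not matter.
Placing $i$ suitably among the indices and taking $x=x_i$, we see that each number of ones from $0$ to $N$ occurs in a realised word.

Suppose that $w$ is realised, but the word $w'$ obtained by swapping its letters at positions $k$ and $k+1$ is not.
For $u\in Z^{N-1}$, let $T_u$ be the set of those $x$ whose pattern on $u$ is $w$ with its $(k+1)$-st letter deleted.
Take an increasing $N$-tuple.
Delete its $(k+1)$-st entry to get $u$, and instead its $k$-th entry to get $u'$.
Then $T_u\setminus T_{u'}$ consists of the elements with pattern $w$, and $T_{u'}\setminus T_u$ of those with pattern $w'$.
So $T_{u'}\subsetneq T_u$, although $u$ and $u'$ are in the same orbit.
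This contradicts Definition~\ref{def:tame}(b) for the preorder given by inclusion of the sets $T_u$.
Hence every word is realised.

Let $\varepsilon_1,\dots,\varepsilon_N$ be independent uniform signs.
For each choice of signs, some $x$ has $\Phi(x,z_j)\geq c$ where $\varepsilon_j=1$, and $\Phi(x,z_j)\leq c-\delta$ elsewhere.
Therefore
\[
\frac{\delta N}{2}
\;\leq\;\Exp_\varepsilon\max_x\sum_{j=1}^N\varepsilon_j\Phi(x,z_j)
\;\leq\;\Exp_{\preceq}\,\Exp_\varepsilon\max_x\sum_{j\leq N,\ z_j\prec x}\varepsilon_j .
\]
For a fixed preorder, the sets $\{j\leq N\mid z_j\prec x\}$ form a chain.
So the last maximum is at most the maximum of a simple random walk with $N$ steps.
By Doob's inequality, its expectation is at most $2\sqrt N$.
This is a contradiction for large $N$.
\end{proof}

By Grothendieck's criterion~\cite[Th.~6]{Grothendieck}, the claim says that the functions $\Phi(x,-)$ form a relatively weakly compact subset of $\ell^\infty(Z)$.
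By the Krein--\v{S}mulian theorem, their closed convex hull is weakly compact.
On that hull, the weak topology therefore agrees with pointwise convergence.

Write $\mu$ as a weak$^*$ limit of a net of finitely supported probability measures $\mu_s$.
The functions $\int\Phi(x,-)\,d\mu_s(x)$ converge to $\int\Phi(x,-)\,d\mu(x)$ pointwise, hence weakly.
Thus
\[
\iint\Phi\,d\mu\,d\nu
=\lim_s\iint\Phi\,d\mu_s\,d\nu
=\lim_s\iint\Phi\,d\nu\,d\mu_s
=\iint\Phi\,d\nu\,d\mu ,
\]
as required.\qed

\section{Example~\ref{ex:bilinear} continued}\label{app:bilinear}

Given finite vector spaces $U,V,W$, let $\B$ have the sorts $U\oplus\Hom_\kk(V,W)$, $V\oplus\Hom_\kk(U,W)$ and $W$, with the bilinear map
\[
\bigl((u,f),(v,h)\bigr)\mapsto f(v)+h(u).
\]
Every bilinear $\gamma:U\times V\to W$ has an embedding $e_\gamma$ into $\B$, given by $u\mapsto(u,\gamma(u,-))$, $v\mapsto(v,0)$ and $w\mapsto w$.
Every bilinear $s:U\times V\to W$ also gives an automorphism $t_s$ of $\B$, which fixes $W$ and acts by
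\[
(u,f)\mapsto(u,f+s(u,-)),\qquad(v,h)\mapsto(v,h-s(-,v)).
\]

Let $p$ be an isomorphism between substructures of $(U,V,W,\gamma)$, with range $(U',V',W')$.
Extend it linearly to $g\in\GL(U)\times\GL(V)\times\GL(W)$.
This group acts on $\B$ by automorphisms, with $g\circ e_\gamma=e_{g\gamma}\circ g$.
The maps $\gamma$ and $g\gamma$ agree on $U'\times V'$.
Choose a projection $\pi$ of $U$ onto $U'$, and put $s(u,v)=(\gamma-g\gamma)(\pi u,v)$.
Then $s$ equals $\gamma-g\gamma$ on $U'\times V$, and vanishes on $U\times V'$.
Hence $t_s\circ e_{g\gamma}$ agrees with $e_\gamma$ on the range of $p$.
So the automorphism $t_s\circ g$ of $\B$ extends $e_\gamma\circ p\circ e_\gamma^{-1}$, which proves EPPA.

\end{document}
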